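\documentclass[11pt,twoside]{article}
\usepackage{amssymb,amsmath,amsthm,esint}

\def\rn{{\mathbb R^n}}
\def\zz{{\mathbb Z}}
\def\nn{{\mathbb N}}
\def\cs{{\mathcal S}}
\def\cc{{\mathcal C}}
\def\cp{{\mathcal P}}
\def\ls{\lesssim}
\def\wh{\widehat}
\def\ez{\varepsilon}
\def\loc{{\mathrm{loc}}}
\def\A{\dot A^\alpha_{p,q}(\rn)}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Short Proof of the Characterization of Besov and
Triebel-Lizorkin Spaces via Averages on Balls
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 46E35;
Secondary 42B25, 42B35.
\endgraf {\it Key words and phrases.} Besov space, Triebel-Lizorkin space,
ball average, Poisson kernel.}}
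\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{12cm}
{\small {\bf Abstract}\quad
Let $\ell\in\nn$ and $\alpha\in(0,2\ell)$. Dai, Gogatishvili, Yang and Yuan
characterized $\dot B^\alpha_{p,q}(\rn)$ and $\dot F^\alpha_{p,q}(\rn)$ by the
differences $f-B_{\ell,2^{-k}}f$, where $B_{\ell,t}$ is a combination of ball
averages. We deduce their whole theorem, including the case $p=\infty$, from two
pointwise inequalities involving one positive operator built from the Poisson
kernel. The deepest result used is the scalar Hardy-Littlewood maximal theorem.
The same proof covers $p=1$ for Besov spaces and $q=1$ for Triebel-Lizorkin
spaces, and it adapts to inhomogeneous spaces and to averages over any bounded
symmetric set of positive measure.}
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

Averages over balls make sense on metric measure spaces, where derivatives and
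higher order differences do not. This has motivated the search for descriptions
of smoothness on $\rn$ which use only the averages
$$B_tf(x):=\fint_{B(x,t)}f(y)\,dy:=\frac1{|B(x,t)|}\int_{B(x,t)}f(y)\,dy.$$
Because balls are symmetric, $f-B_tf$ detects smoothness up to order two.
Wheeden \cite{w69} and, later, Alabern, Mateu and Verdera \cite{amv} used this
to characterize Sobolev spaces, and Yang, Yuan and Zhou \cite{yyz} treated Besov
and Triebel-Lizorkin spaces. Dai, Gogatishvili, Yang and Yuan \cite{dgyy}
reached every order $\alpha\in(0,2\ell)$, $\ell\in\nn:=\{1,2,\ldots\}$, by means of
\begin{equation}\label{e-B}
B_{\ell,t}f:=-\frac2{\binom{2\ell}{\ell}}\sum_{\nu=1}^\ell(-1)^\nu
\binom{2\ell}{\ell-\nu}B_{\nu t}f.
\end{equation}

The proof in \cite{dgyy} rests on derivative estimates for a normalized symbol,
a multiplier lemma, the Fefferman-Stein vector-valued maximal inequality
\cite{fs71}, and a quoted theorem on locally integrable representatives. The
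space $\dot F^\alpha_{\infty,q}(\rn)$ needs a second argument there, with a
localized multiplier lemma and three ranges of frequencies. Chang, Liu, Yang and
Yuan \cite{clyy} follow the same scheme for square functions with a continuous
parameter and $p<\infty$; see \cite{yy,zsyy} for further developments. Lamy and
Mironescu \cite{lm} give an elementary treatment of general mollifiers, for Besov
spaces only. Bui and Candy \cite{bc} cover both scales for a large class of
integrable kernels, whereas the kernel of $f\mapsto f-B_{\ell,t}f$ has a point
mass. Fan and Zhao \cite{fz} give a simple proof of related square function
characterizations. (We know \cite{fz} only through its abstract, and so make no
detailed comparison with it.)

In this article we prove the main theorem of \cite{dgyy} without any of the four
tools just listed, and by one argument for all the spaces. We begin with the
definitions.

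Let $\cs_\infty(\rn)$ consist of the Schwartz functions all of whose moments
vanish, and let $\cs'_\infty(\rn)$ be its dual. By
$L^1_\loc(\rn)\cap\cs'_\infty(\rn)$ we mean the locally integrable functions
which are tempered distributions, acting on $\cs_\infty(\rn)$ by restriction
(see also Remark \ref{r-conv}). For a sequence $u=\{u_k\}_{k\in\zz}$ of
measurable functions on $\rn$, put
$$\|u\|_{\ell^q(L^p)}:=\big\|\{\|u_k\|_{L^p}\}_k\big\|_{\ell^q},\qquad
\|u\|_{L^p(\ell^q)}:=\big\|\,\|\{u_k\}_k\|_{\ell^q}\big\|_{L^p}$$
and, when $q<\infty$,
$$\|u\|_{\cc_q}:=\sup_{m\in\zz}\sup_{x\in\rn}
\bigg\{\fint_{B(x,2^{-m})}\sum_{k\ge m}|u_k(y)|^q\,dy\bigg\}^{1/q}.$$
For a kernel $\varphi$ and $k\in\zz$, write
$\varphi_k:=2^{kn}\varphi(2^k\cdot)$.

\begin{definition}\label{d1}
Let $\alpha\in(0,\infty)$, $p,q\in(0,\infty]$ and $A\in\{B,F\}$. Set
$$X:=\begin{cases}
\ell^q(L^p)&\text{if }A=B,\text{ or if }A=F\text{ and }p=q=\infty,\\
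L^p(\ell^q)&\text{if }A=F\text{ and }p<\infty,\\
\cc_q&\text{if }A=F\text{ and }q<p=\infty.
\end{cases}$$
Fix $\varphi\in\cs(\rn)$ such that $\wh\varphi$ is supported in
$\{1/2\le|\xi|\le2\}$ and has no zero in $\{3/5\le|\xi|\le5/3\}$.
The \emph{homogeneous Besov space} ($A=B$) or \emph{Triebel-Lizorkin space}
($A=F$) $\A$ consists of all $f\in\cs'_\infty(\rn)$ with
$$\|f\|_{\A}:=\big\|\{2^{k\alpha}\varphi_k*f\}_{k\in\zz}\big\|_X<\infty.$$
\end{definition}

\begin{theorem}\label{t-main}
Let $\ell\in\nn$ and $\alpha\in(0,2\ell)$. Assume that either
$$A=B,\ p\in[1,\infty],\ q\in(0,\infty]\qquad\text{or}\qquad
A=F,\ p\in(1,\infty],\ q\in[1,\infty],$$
and define
$$|||f|||_{\A}:=\big\|\{2^{k\alpha}(f-B_{\ell,2^{-k}}f)\}_{k\in\zz}\big\|_X.$$
Then the following hold with a constant $C$ independent of $f$.

{\rm(i)} Every $f\in\A$ coincides in $\cs'_\infty(\rn)$ with some
$g\in L^1_\loc(\rn)\cap\cs'_\infty(\rn)$ such that
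$|||g|||_{\A}\le C\|f\|_{\A}$.

{\rm(ii)} If $f\in L^1_\loc(\rn)\cap\cs'_\infty(\rn)$ and
$|||f|||_{\A}<\infty$, then $f\in\A$ and $\|f\|_{\A}\le C|||f|||_{\A}$.
\end{theorem}

\begin{remark}
(i) Theorem \ref{t-main} is \cite[Theorem 1.3]{dgyy} together with the endpoints
$p=1$ for $A=B$ and $q=1$ for $A=F$, which need no extra work.

(ii) We do not assume that $\A$ is independent of $\varphi$. In the above range
this follows from the theorem, since $|||\cdot|||_{\A}$ does not involve $\varphi$.
\end{remark}

Theorem \ref{t-main} is proved in Section \ref{s2}. Let $u$ and $v$ be the
sequences whose norms are to be compared, $u$ formed with $\varphi_k$ and $v$
with ball averages. We show that, termwise,
$$|v|\le C(Tu+T^2u)\qquad\text{and}\qquad |u|\le C\,Tv,$$
where $T$ is the positive operator \eqref{e-T}. Everything that depends on $p$
and $q$ is thus reduced to properties of sequences of non-negative functions,
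chiefly the boundedness of $T$ on $X$. For $X=\cc_q$ this takes a few lines, as
the Poisson kernel serves both as the majorant of all our kernels and as the
weight in the norm. Its semigroup law then replaces localization.

The individual ingredients have earlier sources. From \cite{dgyy} we keep the
formula \eqref{e-symbol}, the distinction between frequencies below and above
$2^k$, and the division by the symbol in (ii); we prove what we use.
Convolution with fixed decaying kernels replaces the maximal operator in the
work of Diening, H\"ast\"o and Roudenko \cite{dhr}. The operator $T$ is a relative
of the almost diagonal operators of Frazier and Jawerth \cite{fj90} and of a
summation lemma of Rychkov \cite{r99}, and Hedberg and Netrusov \cite{hn} treat
both scales through abstract sequence spaces. Case 2 of Lemma \ref{l-T} is a
classical inequality of Stein's type (compare \cite{s70t}), proved by the weight
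argument familiar from \cite{fs71}. The subtraction of Taylor polynomials goes
back to Peetre \cite{p76}. For maximal inequalities adapted to $p=\infty$, see
Park \cite{park}. What we contribute is the reduction to $T$ and the resulting
uniform proof.

Section \ref{s3} treats inhomogeneous spaces and other averaging sets.

Throughout, $a\ls b$ means that $a\le Cb$, where $C$ depends only on
$n,\ell,\alpha,p,q$ and the fixed kernels, and $a\sim b$ means $a\ls b\ls a$.
We write $p'$ for the exponent conjugate to $p$, and
$\wh f(\xi):=\int_\rn e^{-ix\cdot\xi}f(x)\,dx$. A subscript on one of the kernels
$\varphi,\psi,\eta,\beta,\mu,P$ denotes dyadic dilation; on other functions it is
an index.

\section{Proof of Theorem \ref{t-main}}\label{s2}

Let the parameters be as in Theorem \ref{t-main}, and put
$\ez:=\min\{\alpha,2\ell-\alpha\}>0$. Let
$$\cp_t(x):=c_nt\,(t^2+|x|^2)^{-(n+1)/2}$$
be the Poisson kernel and $P:=\cp_1$, so that $P_k=\cp_{2^{-k}}$. We use these
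classical facts \cite[Chapters I and III]{s70}: $\int\cp_t=1$;
$\cp_s*\cp_t=\cp_{s+t}$; $\cp_t*w\le Mw$ for $w\ge0$, where $M$ is the
Hardy-Littlewood maximal operator; and $M$ is bounded on $L^r(\rn)$ for
$r\in(1,\infty]$. Since $\cp_t/t$ decreases in $t$, the semigroup law gives
\begin{equation}\label{e-PP}
P_j*P_m\le2P_{\min\{j,m\}},\qquad j,m\in\zz.
\end{equation}

The function $\chi:=\chi_{B(0,1)}$ satisfies $\chi\ls P\ls P*\chi$. By dilation,
$\sup_xB_{2^{-m}}h(x)\sim\sup_xP_m*h(x)$ for all $h\ge0$ and $m\in\zz$. Hence
\begin{equation}\label{e-C}
\|u\|_{\cc_q}^q\sim\sup_{m\in\zz}\sup_{x\in\rn}
\Big(P_m*\sum_{k\ge m}|u_k|^q\Big)(x).
\end{equation}
For each of our spaces $X$, we also have
\begin{equation}\label{e-loc}
\sup_{x\in\rn}P_m*|u_j|(x)\ls\|u\|_X\qquad\text{if }m\le\min\{j,0\}.
\end{equation}
For $X=\cc_q$, this follows from \eqref{e-C} and Jensen's inequality. Otherwise
it follows from H\"older's inequality, as $\|u_j\|_{L^p}\le\|u\|_X$ and
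$\|P_m\|_{L^{p'}}\le\|P\|_{L^{p'}}$.

Now define
\begin{equation}\label{e-T}
(Tu)_k:=\sum_{j\in\zz}2^{-\ez|k-j|}P_j*|u_j|,\qquad k\in\zz.
\end{equation}
Keeping only the term $j=k$ shows that $P_k*|u_k|\le(Tu)_k$.

\begin{lemma}\label{l-T}
$\|Tu\|_X\ls\|u\|_X$ for all $u\in X$.
\end{lemma}

\begin{proof}
We may assume that all $u_j\ge0$. Convolution on $\zz$ with $2^{-\ez|\cdot|}$ is
bounded on $\ell^q$, by Young's inequality if $q\ge1$ and by the subadditivity of
$t\mapsto t^q$ if $q<1$.

\emph{Case 1}: $X=\ell^q(L^p)$. It suffices to note that
$\|(Tu)_k\|_{L^p}\le\sum_j2^{-\ez|k-j|}\|u_j\|_{L^p}$.

\emph{Case 2}: $X=L^p(\ell^q)$ with $p\in(1,\infty)$ and $q\in[1,\infty]$. It
suffices to bound the map $u\mapsto\{P_j*u_j\}_j$. If $q\le p$, let
$r:=(p/q)'\in(1,\infty]$. For $0\le w\in L^r(\rn)$, Jensen's inequality and the
evenness of $P$ give
$$\int_\rn\sum_j(P_j*u_j)^q\,w\le\int_\rn\sum_ju_j^q\,(P_j*w)
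\le\int_\rn\sum_ju_j^q\,Mw\ls\|u\|_X^q\|w\|_{L^r},$$
and we take the supremum over $\|w\|_{L^r}\le1$. If $q>p$, then $q'<p'$, so the
map is bounded on $L^{p'}(\ell^{q'})$. It is symmetric for the pairing
$\int\sum_ju_jw_j$, and hence is bounded on $L^p(\ell^q)$ by duality.

\emph{Case 3}: $X=\cc_q$ with $q\in[1,\infty)$. Jensen's inequality gives
$(Tu)_k^q\ls\sum_j2^{-\ez|k-j|}P_j*u_j^q$. Sum over $k\ge m$, convolve with $P_m$
and apply \eqref{e-PP}. This yields
$$P_m*\sum_{k\ge m}(Tu)_k^q\ls P_m*\sum_{j\ge m}u_j^q
+\sum_{j<m}2^{-\ez(m-j)}P_j*u_j^q\ls\|u\|_{\cc_q}^q,$$
the last step by \eqref{e-C}. Another use of \eqref{e-C} completes the proof.
\end{proof}

We turn to the averages. By \eqref{e-B}, $B_{\ell,2^{-k}}f=\beta_k*f$ for a
bounded function $\beta$ supported in $\{|x|\le\ell\}$. Let $\delta$ be the Dirac
mass at the origin, $\mu:=\delta-\beta$ and $\mu_k:=\delta-\beta_k$. Then
$$f-B_{\ell,2^{-k}}f=\mu_k*f.$$

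\begin{lemma}\label{l-mu}
The function $\wh\mu$ is smooth and positive on $\rn\setminus\{0\}$, and
$\mu_k*Q=0$ for every polynomial $Q$ of degree less than $2\ell$. Moreover, for
each fixed $\psi\in\cs(\rn)$,
\begin{equation}\label{e-ker}
2^{(k-j)\alpha}|\mu_k*\psi_j|\ls2^{-\ez|k-j|}(P_j+P_k*P_j),\qquad j,k\in\zz.
\end{equation}
\end{lemma}

\begin{proof}
The binomial theorem, applied to $(e^{is/2}-e^{-is/2})^{2\ell}$, gives
$$(2-2\cos s)^\ell=\binom{2\ell}{\ell}
+2\sum_{\nu=1}^\ell(-1)^\nu\binom{2\ell}{\ell-\nu}\cos\nu s.$$
Since $B_\nu$ has the symbol $\fint_{B(0,1)}\cos(\nu y\cdot\xi)\,dy$, it follows that
\begin{equation}\label{e-symbol}
\wh\mu(\xi)=\binom{2\ell}{\ell}^{-1}\fint_{B(0,1)}[2-2\cos(y\cdot\xi)]^\ell\,dy.
\end{equation}
This is smooth on $\rn$, positive for $\xi\ne0$, and $O(|\xi|^{2\ell})$ at the
origin. So the moments of $\mu$ of order less than $2\ell$ vanish, which proves
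the assertion on polynomials.

By dilation, it suffices to prove \eqref{e-ker} for $j=0$. If $k<0$, we use
$|\psi|+|\beta|\ls P$ to get $|\mu_k*\psi|\ls P+P_k*P$. If $k\ge0$, we subtract
from $\psi$ its Taylor polynomial at $x$ of degree $2\ell-1$ and get
$$|\mu_k*\psi(x)|\ls2^{-2\ell k}\sup_{|z|\le\ell}|\nabla^{2\ell}\psi(x-z)|
\ls2^{-2\ell k}P(x).$$
Multiplying these bounds by $2^{k\alpha}$ gives \eqref{e-ker}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
(i) Choose $\theta\in C_c^\infty(\{3/5<|\xi|<5/3\})$ with
$\sum_{j\in\zz}\theta(2^{-j}\xi)=1$ for $\xi\ne0$, and define $\psi\in\cs(\rn)$ by
$\wh\psi:=\theta/\wh\varphi$. Put
$$u_j:=2^{j\alpha}\varphi_j*f,\qquad f_j:=2^{-j\alpha}\psi_j*u_j.$$
Then $\|u\|_X=\|f\|_{\A}$, and $f=\sum_{j\in\zz}f_j$ in $\cs'_\infty(\rn)$. The
latter is Calder\'on's formula. It holds because, for $\phi\in\cs_\infty(\rn)$,
the function $\wh\phi$ vanishes to infinite order at $0$ and at infinity, so that
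$\sum_j\theta(2^{-j}\cdot)\wh\phi$ converges to $\wh\phi$ in $\cs(\rn)$.

We first construct $g$. For $j\ge0$, let $Q_j:=0$. By \eqref{e-PP} and
\eqref{e-loc},
$$\int_\rn|f_j|\,P\ls2^{-j\alpha}P*P_j*|u_j|(0)\ls2^{-j\alpha}\|u\|_X.$$
For $j<0$, let $Q_j$ be the Taylor polynomial of $f_j$ at $0$ of degree
$2\ell-1$. Since $|\nabla^{2\ell}f_j|\ls2^{j(2\ell-\alpha)}P_j*|u_j|$,
\eqref{e-loc} gives
$$|f_j(x)-Q_j(x)|\ls2^{j(2\ell-\alpha)}|x|^{2\ell}\|u\|_X.$$
Thus $g:=\sum_{j\in\zz}(f_j-Q_j)$ converges absolutely in
$L^1(\rn,(1+|x|)^{-2\ell-n-1}dx)$, and hence converges in $L^1_\loc(\rn)$ and in
$\cs'(\rn)$. Polynomials vanish on $\cs_\infty(\rn)$, so $g=f$ in
$\cs'_\infty(\rn)$.

Convolution with $\mu_k$ is continuous on $L^1_\loc(\rn)$ and annihilates each
$Q_j$. Therefore, by \eqref{e-ker}, almost everywhere
\begin{equation}\label{e-direct}
\begin{aligned}
2^{k\alpha}|\mu_k*g|&\le\sum_{j\in\zz}2^{(k-j)\alpha}|\mu_k*\psi_j|*|u_j|\\
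&\ls(Tu)_k+P_k*(Tu)_k\le(Tu)_k+(T^2u)_k.
\end{aligned}
\end{equation}
Lemma \ref{l-T} now gives $|||g|||_{\A}\ls\|u\|_X=\|f\|_{\A}$.

(ii) Put $v_k:=2^{k\alpha}\mu_k*f$, so that $\|v\|_X=|||f|||_{\A}$. By Lemma
\ref{l-mu}, $\wh\eta:=\wh\varphi/\wh\mu$ defines a Schwartz function $\eta$, and
$\varphi_k=\eta_k*\mu_k$. As $f$ is tempered and $\mu_k$ has compact support,
$2^{k\alpha}\varphi_k*f=\eta_k*v_k$. By \eqref{e-loc}, the last convolution is an
absolutely convergent integral. Hence
\begin{equation}\label{e-converse}
2^{k\alpha}|\varphi_k*f|\ls P_k*|v_k|\le(Tv)_k,
\end{equation}
and Lemma \ref{l-T} gives $\|f\|_{\A}\ls\|v\|_X=|||f|||_{\A}$.
\end{proof}

\section{Inhomogeneous Spaces and Further Remarks}\label{s3}

Fix $\Phi\in\cs(\rn)$ such that $\wh\Phi$ is supported in $\{|\xi|\le2\}$ and has
no zero in $\{|\xi|\le5/3\}$. The \emph{inhomogeneous space} $A^\alpha_{p,q}(\rn)$
consists of all $f\in\cs'(\rn)$ with
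$\|f\|_{A^\alpha_{p,q}(\rn)}:=\|u\|_X<\infty$, where
$$u_0:=\Phi*f,\qquad u_j:=2^{j\alpha}\varphi_j*f\quad(j\ge1).$$
In this section, entries of a sequence which are not specified are zero. If a
sequence starts at the index $k_0$, then restricting the supremum in its
$\cc_q$-norm to $m\ge k_0$ gives an equivalent norm. This follows from
\eqref{e-C}, because $P_m=\cp_{2^{-m}-2^{-k_0}}*P_{k_0}$ for $m<k_0$. So our norms
are equivalent to those in \cite{dgyy}, and the next result contains
\cite[Theorem 3.1]{dgyy}.

\begin{theorem}\label{t-inh}
Let $\ell,\alpha,A,p,q$ be as in Theorem \ref{t-main}. Then
$f\in A^\alpha_{p,q}(\rn)$ if and only if $f\in L^p(\rn)$ and
$$\|f\|_{L^p}+\big\|\{2^{k\alpha}(f-B_{\ell,2^{-k}}f)\}_{k\ge1}\big\|_X<\infty.$$
This quantity is equivalent to $\|f\|_{A^\alpha_{p,q}(\rn)}$. When $p=\infty$,
every such $f$ has a uniformly continuous representative.
\end{theorem}

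\begin{proof}
Let $f\in A^\alpha_{p,q}(\rn)$. With $\theta$ and $\psi$ as above, define
$\Psi\in\cs(\rn)$ by
$\wh\Psi:=[1-\sum_{j\ge1}\theta(2^{-j}\cdot)]/\wh\Phi$; the numerator has compact
support in $\{|\xi|<5/3\}$. Then $f=\sum_{j\ge0}f_j$ in $\cs'(\rn)$, where
$f_0:=\Psi*u_0$ and $f_j:=2^{-j\alpha}\psi_j*u_j$ for $j\ge1$. We have
$$\|f_j\|_{L^p}\ls2^{-j\alpha}\big\|P_j*|u_j|\big\|_{L^p}\ls2^{-j\alpha}\|u\|_X,$$
where for $X=\cc_q$ we use \eqref{e-C} and Jensen's inequality. So the series
converges in $L^p(\rn)$, and $\|f\|_{L^p}\ls\|u\|_X$. If $p=\infty$, the same
estimate for $\nabla f_j$, with an extra factor $2^j$, shows that each $f_j$ is
Lipschitz, and hence the sum is uniformly continuous. Since \eqref{e-ker} also
holds for $\Psi$, we obtain \eqref{e-direct} with $g=f$, and Lemma \ref{l-T}
gives one inequality.

Conversely, let $f\in L^p(\rn)$ and $v_k:=2^{k\alpha}\mu_k*f$ for $k\ge1$. The
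entry $u_0$ contributes at most $C\|\Phi*f\|_{L^p}\ls\|f\|_{L^p}$ to $\|u\|_X$.
The remaining entries are controlled by \eqref{e-converse} and Lemma \ref{l-T}.
\end{proof}

The shape of the ball played almost no part. The following result contains
\cite[Theorem 3.2]{dgyy}, in which $K$ is the unit ball of a norm.

\begin{theorem}\label{t-K}
Let $K\subset\rn$ be a bounded measurable set with $K=-K$ and $|K|>0$. Theorems
\ref{t-main} and \ref{t-inh} hold with $B_tf(x)$ replaced by
$\fint_Kf(x+ty)\,dy$ in \eqref{e-B}.
\end{theorem}

\begin{proof}
The kernel $\beta$ is still bounded and compactly supported, and
\eqref{e-symbol} holds with $K$ in place of $B(0,1)$. For $\xi\ne0$, the integrand
there vanishes only on countably many hyperplanes, so $\wh\mu(\xi)>0$. Thus Lemma
\ref{l-mu} remains true. The two proofs use nothing else about $\mu$ except that
it is a finite measure with compact support.
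\end{proof}

\begin{remark}\label{r-conv}
One could instead read $f\in L^1_\loc(\rn)\cap\cs'_\infty(\rn)$ as saying that $f$
acts on $\cs_\infty(\rn)$ by absolutely convergent integrals. This is covered by
our convention. Indeed, the uniform boundedness principle then makes
$\phi\mapsto\|f\phi\|_{L^1}$ a continuous seminorm on $\cs_\infty(\rn)$. Testing
it on translates of $\varphi$ shows that $\int_{B(x,1)}|f|$ grows at most
polynomially in $x$, so $f$ is tempered.
\end{remark}

\end{document}
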